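\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gfr}{\mathfrak{g}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Positive Chern characters of rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(X,k)$, with $X$ a rational homogeneous space of any Picard rank and $3\le k\le\dim X$, for which the $k$-th Chern character of $X$ is positive. No assumption is made on the other Chern characters. Besides projective spaces and quadrics, there are four infinite series and seventeen sporadic pairs. In particular, positivity of the third Chern character alone forces $X$ to be a projective space or a quadric.
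\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern character $\ch_k(X)=\ch_k(T_X)$ of a complex projective manifold $X$ is called \emph{positive} if it has positive degree on every $k$-dimensional subvariety. Fano manifolds have this property for $k=1$. De Jong and Starr \cite{dJS} began the study of Fano manifolds with positive $\ch_2$, and Araujo and Castravet \cite{AC12} related the Chern characters of $X$ to those of its minimal families of rational curves. A Fano manifold is said to satisfy $\mathfrak F_r$ when $\ch_2,\dots,\ch_r$ are all positive.

Rational homogeneous spaces are a basic source of examples. Those of Picard rank one were examined by Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon, Taylor and Viswanathan. They found many that satisfy $\mathfrak F_2$, and proved that $\mathfrak F_3$ holds only for projective spaces and for quadrics of dimension at least $7$ \cite[Theorems 1.3 and 1.4]{ABC}.

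One can also consider one Chern character at a time. For smooth Fano weighted complete intersections this gives nothing new, since Vikulova showed that positivity of $\ch_k$ implies $\mathfrak F_k$ \cite{Vik}. For toric manifolds the implication fails \cite{SS,Vik}. For homogeneous spaces, the characteristic number given by $k=\dim X$ was studied by Buchstaber and Terzi\'c \cite{BT}, who showed that it vanishes for most Grassmannians.

We settle the question for all rational homogeneous spaces and all $k\ge3$. We write $P^J$ for the parabolic subgroup with set of marked nodes $J$, numbered as in \cite{Bou}. The symbols $\Gr$, $\OG$, $\SG$ and $\Fl$ denote ordinary, orthogonal and symplectic Grassmannians, and flag varieties of type $A$.

\begin{thm}\label{main}
Let $X$ be a rational homogeneous space of dimension $n$, and let $3\le k\le n$. Then $\ch_k(X)$ is positive if and only if $(X,k)$ appears, up to isomorphism, in the following table.
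\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
X&n&k\\ \hline
\PP^n&n&\text{all}\\
Q^n&n&2^k\le n+1\\ \hline
\Gr(2,2l+1),\ l\ge2&4l-2&n\\
\Fl(1,2;2l),\ l\ge2&4l-3&n\\
\OG(2,2l+1),\ \SG(2,2l),\ l\ge3&4l-5&n-1\\ \hline
G_2/P^2,\ G_2/P^{1,2},\ \SG(3,6)&5,\ 6,\ 6&5\\
\OG(2,8),\ \OG(2,9)&9,\ 11&6\\
B_3/P^{1,3},\ C_3/P^{1,3},\ D_4/P^{3,4}&8,\ 8,\ 9&7\\
\SG(4,8),\ \OG_+(5,10)&10&8\\
F_4/P^1&15&6,\ 10,\ 12,\ 14\\
F_4/P^4,\ E_6/P^1&15,\ 16&14\\
E_7/P^7&27&24
\end{array}
\]
\end{thm}

The case $k=3$ removes from \cite[Theorem 1.4]{ABC} both the hypothesis on the Picard rank and the hypothesis on $\ch_2$. More generally, the table gives the following.

\begin{cor}
A rational homogeneous space $X$ of dimension $n$ is a projective space or a quadric as soon as one of the following holds:
\begin{enumerate}
\item $\ch_k(X)$ is positive for some $k\in\{3,4\}$ with $k\le n$;
\item $\ch_k(X)$ and $\ch_{k+1}(X)$ are positive for some $2\le k<n$;
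\item $\ch_k(X)$ is positive for some $3\le k\le n/2$, and $(X,k)\ne(F_4/P^1,6)$.
\end{enumerate}
\end{cor}

We do not treat the case $k=2$, except to note that $F_4/P^1$ must be added to the list in \cite[Theorem 1.3]{ABC} (Remark \ref{correction}).

The inductive method of \cite{ABC} uses the positivity of $\ch_2$, which is not available here. We use instead that $k!\,\ch_k(X)$ is a sum of $k$-th powers of roots. On the flag variety of a subgroup, the powers of a root vanish well below the top degree. For most $X$ this produces cycles on which $\ch_k(X)$ vanishes, and the remaining spaces are few enough to be treated one by one.

Section \ref{sec:background} sets up these vanishing criteria. Sections \ref{sec:classical} and \ref{sec:exceptional} prove Theorem \ref{main} for the classical and the exceptional groups, respectively. All varieties are defined over $\mathbb C$, and cohomology has rational coefficients.

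\section{Background on homogeneous spaces}\label{sec:background}

We say that $k$ is \emph{excluded} for $X$ if $\ch_k(X)$ has nonpositive degree on some nonzero effective $k$-cycle. Statements about excluded values always refer to $3\le k\le\dim X$. On a nontrivial product $X_1\times X_2$ every $k$ is excluded, because $\ch_k$ vanishes on $Z_1\times Z_2$ when both $Z_i$ have positive dimension (cf.\ \cite{dJS}). So let $X=G/P^J$ with $G$ simple, and let $n=\dim X$.

\subsection{Schubert varieties}
Let $\Phi$ be the root system, $W$ the Weyl group, $\theta$ the highest root and $h$ the Coxeter number. Put $\lambda=\sum_{j\in J}\omega_j$ and $\Phi_X=\{\beta\in\Phi:(\lambda,\beta)>0\}$. The ring $H^*(G/B)\supset H^*(X)$ is the ring of polynomials in the weights, modulo the $W$-invariants of positive degree. The class $k!\,\ch_k(X)$ is represented by the polynomial
\[
p_k(X)=\sum_{\beta\in\Phi_X}\beta^k .
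\]

The Schubert varieties $X_w$, $w\in W^P$, generate the cones of effective cycles \cite{FMSS}. For $f$ of degree $\ell(w)$ we have $f\cdot X_w=\partial_wf$, where $\partial_w$ is the divided difference operator of \cite{BGG}. It has the form $\partial_wf=\sum_{v\le w}c_v\,v(f)$, where the $c_v$ are rational functions whose denominators are products of roots.

We say that $w$ lies \emph{above} $u$ if $w=w'u$ and $\ell(w)=\ell(w')+\ell(u)$. In that case $\partial_w=\partial_{w'}\partial_u$. Above any $u\in W^P$ there are elements of $W^P$ of every length from $\ell(u)$ to $n$. Hence:
\begin{equation}\label{above}
\text{if $k\ge\ell(u)$ and the polynomial $\partial_up_k(X)$ is zero, then $k$ is excluded.}
\end{equation}

\subsection{Root subsystems}
Let $\Psi\subset\Phi$ be a root subsystem such that $\Psi$ is closed in $\Phi$, or $\Psi^\vee$ is closed in $\Phi^\vee$. Let $Y=Y_\Psi$ be the homogeneous space of type $\Psi$ with $\Phi_Y=\Psi\cap\Phi_X$. If $\Psi$ is closed, $Y$ is the orbit of the base point of $X$ under the corresponding subgroup. We call $\Psi$ \emph{standard} if it is generated by simple roots. Then $Y$ is a Schubert variety $X_u$. Put
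\[
d_\Psi(\beta)=\#\{\gamma\in\Psi^+:(\beta,\gamma)\ne0\},\qquad
\nu(\Psi)=\max_{\beta\in\Psi}d_\Psi(\beta),\qquad
\nu'(\Psi)=\max_{\beta\in\Phi\setminus\Psi}d_\Psi(\beta).
\]
The values of $\nu$ are:
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_l&B_l,\ C_l&D_l&E_6&E_7&E_8&F_4&G_2\\ \hline
2l-1&4l-5&4l-7&21&33&57&15&5
\end{array}
\]
We call $X$ \emph{large} if $n>\nu(\Phi)$. If $\Phi$ is simply laced and $\Psi$ is irreducible, a root outside $\Psi$ restricts to a minuscule or zero weight of $\Psi$. So $\nu'(\Psi)$ is at most the largest dimension of a minuscule variety of type $\Psi$.

\begin{lem}\label{orbit}
The class $p_k(X)$ vanishes for $k>\nu(\Phi)$. If $\nu'(\Psi)<k\le\dim Y_\Psi$ and $k$ is excluded for $Y_\Psi$, then $k$ is excluded for $X$.
\end{lem}

\begin{proof}
On the complete flag variety of type $\Psi$ we have $\beta^k=0$ for $k>d_\Psi(\beta)$. Indeed, $W_\Psi$ acts on the cohomology by ring automorphisms, so we may take $\beta$ dominant for $\Psi$. Then $\beta$ is pulled back from a variety of dimension $d_\Psi(\beta)$.

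This proves the first statement. For closed $\Psi$ it also gives $p_k(X)|_Y=p_k(Y)$, hence the second. The divided difference operators of a root system and of its dual agree up to positive factors. So in the dual case too, integration over a Schubert variety of $Y$ is a nonzero nonnegative combination of integrations over Schubert varieties of $X$, and the same argument applies.
\end{proof}

The next lemma rests on the antisymmetrization argument used by Macdonald \cite{Mac}.

\begin{lem}\label{levi}
Let $\Psi$ be standard, and suppose that $Y=Y_\Psi=X_u$ has positive dimension. Assume that $\nu'(\Psi)<\dim Y$, or that $Y$ is a fiber of a projection $X\to G/P^{J'}$.
\begin{enumerate}
\item If $Y$ is large, every $k>\max(\nu(\Psi),\nu'(\Psi))$ is excluded for $X$.
\item If $Y$ is a nontrivial product and a fiber, every $k$ is excluded for $X$.
\item If $Y$ is a quadric or an adjoint variety, every $k\ge\dim Y$ with $k-\dim Y$ odd is excluded for $X$.
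\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the product of the roots in $\Psi^+$, and $\Delta_0$ the product of those in $\Psi^+\setminus\Phi_Y$. For $W_P$-invariant $f$ we have, up to a positive factor,
\begin{equation}\label{loc}
\partial_uf=\frac1\Delta\sum_{v\in W_\Psi}\operatorname{sgn}(v)\,v(f\Delta_0).
\end{equation}
Consider a summand $\beta^k$ of $f$, and sum first over the group generated by the reflections of $\Psi$ that fix $\beta$. The antisymmetrization of $\Delta_0$ over this group has degree $|\Psi^+|-\dim Y$, and is divisible by $|\Psi^+|-d_\Psi(\beta)$ distinct positive roots. So $\beta^k$ contributes zero if $d_\Psi(\beta)<\dim Y$.

Thus $\partial_up_k(X)=\partial_up_k(Y)$ if $\nu'(\Psi)<\dim Y$. The same equality holds for a fiber, since $p_k(X)-p_k(Y)$ is then $W_\Psi$-invariant. We claim that $\partial_up_k(Y)=0$ in all three cases. Case (1) follows from the previous paragraph. In case (2) each summand involves only one factor. In case (3), write \eqref{loc} as a sum over the orbit $W_\Psi\lambda|_\Psi$. This orbit is stable under $\mu\mapsto-\mu$, which multiplies the terms by $(-1)^{k-\dim Y}$.

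Now \eqref{above} settles $k\ge\dim Y$. For smaller $k$, use Lemma \ref{orbit} in (1), and restrict to the fiber in (2).
\end{proof}

\begin{rem}\label{spin}
Suppose that $\Psi=D_l$ and that $Y$ is $Q^{2l-2}$ or $\OG(2,2l)$. Then a root $\beta$ restricting to a half-spin weight also contributes zero to \eqref{loc}. Indeed, in the usual coordinates every monomial of $\Delta_0$ omits two variables $x_i,x_j$. It is therefore fixed by both reflections in $x_i\pm x_j$, and one of these fixes $\beta$.
\end{rem}

\subsection{Derivatives of invariants}\label{deriv}
Let $D_\lambda$ be the derivation with $D_\lambda\beta=(\lambda,\beta)$. For a $W$-invariant polynomial $I$, we call the class of $D_\lambda I$ \emph{linear} and the class of $D_\lambda^2I$ \emph{quadratic}. Let $I_1,I_2,\dots$ be the basic invariants and put $\xi_i=D_\lambda I_i$. The degrees of the $\xi_i$ are the exponents of $W$, the largest being $h-1$.

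By the Leibniz rule, a linear class is a combination of the $\xi_i$, and a quadratic class of degree at least $h-1$ is a combination of products $\xi_i\xi_j$. Taking for $I$ the power sums of the roots, we find that
\begin{equation}\label{linquad}
\sum_{\beta\in\Phi_X}(\lambda,\beta)\beta^k\ \text{ is linear for odd $k$},\qquad
\sum_{\beta\in\Phi_X}(\lambda,\beta)^2\beta^k\ \text{ is quadratic for even $k$}.
\end{equation}
This remains true if we sum only over the roots of one length.

\section{Rational homogeneous varieties of classical type}\label{sec:classical}

Here $X$ parametrizes flags in $\mathbb C^N$, isotropic in types $B$, $C$, $D$. In type $D_l$, marking both spin nodes corresponds to a single subspace, of dimension $l-1$. If the flags have three or more members, forgetting all but a middle one gives a product as fiber, and Lemma \ref{levi}(2) excludes every $k$. So we assume that $X$ parametrizes subspaces $S_r$, or pairs $S_d\subset S_r$. Accordingly, $\{1,\dots,r\}$ forms one \emph{block}, or splits into two blocks after $d$. We write $i\sim j$ if $i$ and $j$ lie in the same block.

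Let $F\to X$ be the bundle of complete flags $S_1\subset\dots\subset S_r$ refining the given one, and let $x_i=-c_1(S_i/S_{i-1})$. Define $M$, $\varepsilon$ and $\varphi$ by
\[
\begin{array}{c|ccc}
&M&\varepsilon&\varphi\\ \hline
A&N-1&1&N\\
C&N-1&2&N\\
B,\ D&N-2&2&N-2^k
\end{array}
\]
and put $\delta=(M,M-\varepsilon,\dots,M-(r-1)\varepsilon)$. The tautological sequences give
\begin{equation}\label{classical}
p_k(X)=\varphi\sum_ix_i^k-\sum_{i<j}\Big((x_j-x_i)^k+(\varepsilon-1)(x_i+x_j)^k\Big)-\sum_{i<j,\ i\sim j}(x_i-x_j)^k .
\end{equation}
We have $\dim F=|\delta|$, and we normalize the integral on $F$ by $\int x^\delta=1$. Antisymmetrization over $W$ shows that $\int x^c=\operatorname{sgn}(\sigma)$ if $c=\sigma\delta$ for a permutation $\sigma$, and that $\int x^c=0$ otherwise. For a sequence $a$ with $|a|=|\delta|-k$, put $\langle a\rangle=\int x^ap_k(X)$.

We call $a$ \emph{admissible} if $0\le a_i\le\delta_i$, if $a$ is strictly decreasing on each block, and if one of the following holds:
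\begin{itemize}
\item[-] $a$ is weakly decreasing; or
\item[-] there are two blocks, and $a$ equals $(r-d-1,\dots,1,0)$ on the second.
\end{itemize}
The \emph{defect} of $a$ is the number of entries of $\delta$ that do not occur in $a$.

\begin{lem}\label{monomial}
If $a$ is admissible, $x^a$ pushes forward to a nonzero effective cycle on $X$. If $a$ has defect at least $3$, then $\langle a\rangle=0$.
\end{lem}

\begin{proof}
Let $a$ be weakly decreasing, and take a general flag $V_1\subset\dots\subset V_r$ with $\operatorname{codim}V_i=a_i$. By Kleiman's transversality theorem, $x^a$ is the class of the locus $\{S_i\subset V_i\text{ for all }i\}\subset F$. This locus is nonempty, since $x^ax^{\delta-a}\ne0$. Also by transversality, at its general points $S_i=S_{i+1}\cap V_i$ whenever $a_i>a_{i+1}$. So it is not contracted in $X$.

In the second case, $x^a$ pushes forward to the pullback of such a class from the Grassmannian of the subspaces $S_d$. The last statement holds because each monomial in \eqref{classical} involves at most two variables.
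\end{proof}

If $a$ has defect $2$ and distinct entries, only two monomials of \eqref{classical} contribute. So $\langle a\rangle$ is, up to sign, the difference of their coefficients.

\subsection{Type A: Grassmannians and flag varieties}

\begin{prop}
Let $X=\Gr(r,N)$ with $2\le r\le N/2$. Then $\ch_k(X)$ is positive if and only if $r=2$, $N$ is odd and $k=n$.
\end{prop}

\begin{proof}
Admissible sequences correspond to partitions $\kappa$ of $k$ in the $r\times(N-r)$ rectangle, through $a_i=\delta_i-\kappa_{r+1-i}$. The defect is the side of the largest square contained in $\kappa$. For odd $k$ we have $p_k(X)=N\sum x_i^k$. Its value is $-N$ on $(2,1)$, and $0$ on every partition containing $(2,2)$.

Let $k$ be even. The value on $(k-b,b)$, for $b\ge2$, is $2(-1)^{b+1}\binom{k+1}{b}$. If $r=2$, we can choose $b$ even unless $k=n$ and $b=N-2$ is odd. If $r\ge3$, the values on $(2,2)$, $(3,2,1)$ and $(3,3,2)$ are $-20$, $-28$ and $-252$. For $k\ge9$ there is a partition of defect at least $3$.
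\end{proof}

\begin{prop}
Let $X=\Fl(d,d+b;N)$ with $N=d+b+c$ and $b,c,d\ge1$. Then $\ch_k(X)$ is positive if and only if $X\cong\Fl(1,2;N)$, $N$ is even and $k=n$.
\end{prop}

\begin{proof}
Write $X=X(d,b,c)$, and let $S$ and $Q$ be the tautological sub- and quotient bundles of ranks $d$ and $c$. In $K$-theory,
\begin{equation}\label{TA}
T_X=N(S^*+Q)-S\otimes S^*-Q\otimes Q^*-S^*\otimes Q .
\end{equation}
Standard subsystems give the subvarieties $X(d',b,c')$ for $d'\le d$ and $c'\le c$, with $\nu'\le d'+b+c'-1$.

The adjoint variety $X(1,b,1)$ is a divisor of class $x+y$ in $\PP^{b+1}\times\PP^{b+1}$. On it, $p_k(X)\equiv-(x+y)^k$ modulo $x^k$ and $y^k$. For $3\le k\le2b+1$, intersect it with a general $\PP^i\times\PP^j$, where $i+j=k+1$ and $i,j<k$. This excludes $k$. Lemma \ref{levi}(3) excludes all even $k\ge2b+2$. It remains to consider odd $k\ge2b+3$, and by duality we may assume $d\ge2$.

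Suppose $b\ge2$. Then $Y=X(2,b,1)$ is large, of dimension $3b+2$, and excludes $k>2b+3$. For $k=2b+3$, formula \eqref{TA} gives $p_k(Y)=-(x_1+y)^k-(x_2+y)^k$, where $y=c_1(Q)$. Up to the action of the Weyl group, $x_i$ and $y$ come from the adjoint variety, which has dimension $k$. So $y\cdot p_k(Y)=0$, and $k$ is excluded by a complete intersection inside a divisor of class $y$.

Suppose $b=1$ and $c\ge2$. Then $Y=\Fl(2,3;5)$ is large and excludes $k>7$. On $Y$ we have $\langle3,1,0\rangle=-5$ and $\langle2,0,0\rangle=-70$, which excludes $k=5,7$.

Otherwise $X\cong\Fl(1,2;N)$. For odd $k$ and $(k-1)/2\le t\le\min(k-2,N-2)$, we find
\[
\langle M-k+t,\ M-1-t\rangle=(-1)^t\binom{k+1}{t+1}.
\]
If $5\le k<n$, both parities of $t$ occur. If $k=n$, then $t=N-2$.
\end{proof}

\subsection{Types B, C and D: isotropic flag varieties}
If $r=1$, then $X$ is a projective space or a quadric. With $H$ the hyperplane class, $p_k(\PP^n)=(n+1)H^k$ and $p_k(Q^n)=(n+2-2^k)H^k$. This gives the first two rows of Theorem \ref{main}.

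\begin{prop}
Theorem \ref{main} holds in types $B$, $C$, $D$ when $r=2$.
\end{prop}

\begin{proof}
Let $c_j$ be the coefficient of $x_1^{k-j}x_2^j$ in \eqref{classical}, with $c_j=0$ for $j>k$. Then
\[
v(t):=\langle M-2-k+t,\ M-t\rangle=c_{t-2}-c_t .
\]
The sequence is admissible for $k/2+1\le t\le\min(M,k+2)$, with the first inequality strict if there is one block. Note that $\binom k{t-2}>\binom kt$ when $k/2+1<t\le k$.

\emph{Two blocks.} If $k$ is even, $v(k/2+1)=0$. If $k$ is odd and $0<j<k$, then $c_j$ is $-2\binom kj$ for odd $j$ and $0$ for even $j$. So $v((k+3)/2)\le0$ for $k\ge5$. For $k=3$ we have $v(3)=-4-\varphi<0$.

\emph{One block.} Here $n=2M-3$, and we may assume $M\ge5$, since $\OG(2,5)=\PP^3$. For $k=3$ we have $v(3)=-2-\varphi<0$, and for $k=4$ we have $v(4)=-15-\varphi<0$. For odd $k\ge5$ we have $c_j=-\binom kj$ when $0<j<k$, so $v((k+3)/2)<0$.

For even $k$ and $0<j<k$, the coefficient $c_j$ is $-3\binom kj$ if $j$ is even and $\binom kj$ if $j$ is odd. So for admissible $t<k$, the value $v(t)$ is negative for even $t$ and positive for odd $t$. This excludes $8\le k\le2M-6$. For $k=2M-4=n-1$ there is a single Schubert class, given by $t=M$. It is positive exactly when $M$ is odd, that is, in types $B$ and $C$.

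There remains $k=6$ with $M\ge6$, where
\[
v(5)=14,\qquad v(6)=-42-\varphi,\qquad v(7)=6,\qquad v(8)=\varphi-3 .
\]
In type $C$ we have $v(6)<0$. In the orthogonal case with $N\ge10$ we have $v(6)+v(8)<0$. For $N=8$, triality permutes the three Schubert varieties of dimension $6$ transitively, so $v(5)>0$ gives positivity.

For $N=9$, the values for $t=5,6,7$ are $14$, $13$, $6$. On $\SG(2,8)$, the three corresponding classes are the hyperplane sections of the $7$-dimensional Schubert varieties of $\Gr(2,8)$, and these are its Schubert varieties of dimension $6$. The Schubert classes of types $B_4$ and $C_4$ are proportional, so $\ch_6(\OG(2,9))$ is positive.
\end{proof}

\begin{prop}
Theorem \ref{main} holds in types $B$, $C$, $D$ when $r\ge3$.
\end{prop}

\begin{proof}
Put $m=\delta_r$. The isotropic Grassmannian of $r$-planes has dimension $n_0(m,r)=rm+\binom r2$, and $\nu(\Phi)=2m+4r-7$. Hence $n_0\ge\nu(\Phi)$ if and only if $2m+r\ge7$.

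\emph{Step 1: $m\ge1$ and $k\le n_0$.} Let $K(m,r)$ be the set of $k$ for which there is a strictly decreasing admissible sequence of defect at least $3$. These $k$ are excluded, whatever the blocks.

Prepending the entry $\delta_1+2$ shows that $K(m,r)\subset K(m,r+1)$. If $(r-1,\dots,0)$ has defect at least $3$, prepending a variable entry shows that $K(m,r+1)$ contains $[n_0(m,r),n_0(m,r+1)]$. This applies when $m\ge3$, when $m=2$ and $r\ge4$, and when $m=1$ and $r\ge5$. Listing sequences gives $K(m,3)=[3,3m+3]$ for $m\ge4$, and
\begin{gather*}
K(3,3)=[3,12]\setminus\{11\},\qquad K(2,3)=\{3,4,6,8\},\qquad K(2,4)=[3,14]\setminus\{13\},\\
K(1,3)=\{3\},\qquad K(1,4)=\{3,4,5,7,9\},\qquad K(1,5)=[3,15]\setminus\{14\}.
\end{gather*}
The sequences $(6,4,2,1)$, $(8,5,3,1,0)$ and $(9,6,4,2,1,0)$ give $11\in K(3,4)$, $13\in K(2,5)$ and $14\in K(1,6)$. So only the gaps in the six displayed sets remain.

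Apart from $(m,r,k)=(1,3,5)$, the gaps are listed below. Each sequence has defect $2$, and $i,j$ denote the positions of its two entries outside $\delta$.
\[
\begin{array}{c|c|r|r}
(m,r,k)&a&\langle a\rangle\text{ if }i\sim j&\langle a\rangle\text{ if }i\not\sim j\\ \hline
(3,3,11)&(3,1,0)&-132&-264\\
(2,3,5)&(6,1,0)&-5&0\\
(2,3,7)&(3,2,0)&28&0\\
(2,3,9)&(2,1,0)&-42&0\\
(2,4,13)&(4,2,1,0)&-429&0\\
(1,3,4)&(4,1,0)&-4&0\\
(1,3,6)&(2,1,0)&-14&0\\
(1,4,6)&(7,2,1,0)&-14&0\\
(1,4,8)&(4,3,1,0)&48&0\\
(1,4,10)&(3,2,1,0)&-132&0\\
(1,5,14)&(5,3,2,1,0)&-1430&0
\end{array}
\]
The two positive entries have $\{i,j\}=\{1,r\}$, so they occur only with one block.

For $(1,4,8)$, the variety is $\SG(4,8)$ or $\OG(4,9)\cong\OG_+(5,10)$. It has one Schubert class of codimension $2$, so $\ch_8$ is positive. For $(2,3,7)$ it is $D_4/P^{3,4}$, whose Schubert classes of codimension $2$ are $\omega_3^2$, $\omega_4^2$ and $\omega_3\omega_4$. The sequences $(3,2,0)$ and $(4,1,0)$ give the classes $\omega_3^2+\omega_4^2$ and $2\omega_3\omega_4$, with values $28$ and $14$. By the symmetry of the diagram, $\ch_7$ is positive.

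For $(1,3,5)$ with one block, $\langle3,1,0\rangle=\varphi+13$. This is $19$ for $\SG(3,6)$ and $-12$ for $\OG(3,7)$. With two blocks, separated by a bar, use $(2\,|\,2,0)$ or $(4,0\,|\,0)$, of defect $3$.

\emph{Step 2: $m=0$ and $k\le n_0$.} Here $G$ has type $D_r$. With one block, $X\cong B_{r-1}/P^{r-1}$. With two blocks we have $d\le r-2$, and triality reduces the case $r=4$ to earlier ones. For $r\ge5$, the map $a\mapsto(a_1+1,\dots,a_{r-1}+1,0)$ carries the sequences of Step 1 for $(1,r-1)$ to sequences for $(0,r)$, with the same $k$ and the same value. So every $k\le n_0$ is excluded.

\emph{Step 3: $n_0<k\le\nu(\Phi)$.} There are two blocks, and $2m+r<7$. The following admissible sequences have defect $3$.
\[
\begin{array}{c|c|l}
(m,r)&k&a\\ \hline
(1,3)&7&(2,0\,|\,0)\\
(1,4)&11&(2\,|\,2,1,0),\ (4,0\,|\,1,0),\ (4,1,0\,|\,0)\\
(0,5)&11,12,13&(14-k\,|\,3,2,1,0),\ (5,1\,|\,2,1,0),\ (5,0\,|\,2,1,0),\ (3,1\,|\,2,1,0)\\
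(0,6)&16,17&(20-k\,|\,4,3,2,1,0)
\end{array}
\]
For $(0,5)$ with $d=3$, and for $(0,6)$ with $d\ge2$, the standard $D_{r-1}$ gives a large $Y$, and Lemma \ref{levi}(1) applies.

The only case left is $k=7$ on $B_3/P^{1,3}$ and $C_3/P^{1,3}$. The Schubert divisors are positive multiples of $x_1$ and $x_1+x_2+x_3$. We have $\langle1,1,0\rangle=70-42-35+21=14$ and $\langle0,2,0\rangle=\langle0,1,1\rangle=0$. So both divisors give the value $14$, and $\ch_7$ is positive.
\end{proof}

\section{Rational homogeneous varieties of exceptional type}\label{sec:exceptional}

We use the coordinates of \cite{Bou}. On a variety with ample generator $H$, the notation $f\cdot Z$ stands for $\int_ZfH^{\dim Z-\deg f}$. On a minuscule variety, Chevalley's formula says that if $\deg f<\dim Z$, then $f\cdot Z$ is the sum of the values of $f$ on the Schubert divisors of $Z$.

\subsection{Type E}
The spaces that are not large are $E_6/P^1\cong E_6/P^6$, $E_7/P^7$ and the three adjoint varieties. We treat these first.

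\subsubsection{The Cayley plane}
We use the Chow ring of $E_6/P^1$ as computed by Iliev and Manivel \cite{IM}, whose \S3 displays the Hasse diagram. There is one Schubert variety $Z_k$ in each dimension $k\le3$ and $k\ge13$. There are two, $Z_k'$ and $Z_k''$, for $4\le k\le12$, together with the quadric $Q^8$. We label them by their degrees as in the table below, with $Z_4''\subset Z_5''=\PP^5$.

\begin{prop}\label{cayley}
For $k\ge3$, the class $\ch_k(E_6/P^1)$ is positive exactly when $k=14$.
\end{prop}

\begin{proof}
The normal bundle $\mathcal N$ in $\PP^{26}$ has Chern roots $\frac32H\pm t_i$, $1\le i\le5$. Let $\zeta$ be the class of degree $4$ with $\zeta\cdot Z_4'=9$ and $\zeta\cdot Z_4''=-7$. Suppressing powers of $H$, \cite[Proposition 6.1]{IM} reads
\[
\prod_i(z-4t_i^2)=z^5+3z^4-6\zeta z^3+(12+42\zeta)z^2+(36+180\zeta-3\zeta^2)z-9\zeta^2 .
\]
By Newton's identities, the power sums $\tau_j=\sum_i(2t_i)^{2j}$ are
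\begin{gather*}
\tau_0=5,\quad \tau_1=-3,\quad \tau_2=9+12\zeta,\quad \tau_3=-63-180\zeta,\quad \tau_4=81+84\zeta^2,\\
\tau_5=-243-360\zeta-1800\zeta^2,\qquad \tau_6=1161+4320\zeta+10800\zeta^2+540\zeta^3,\\
\tau_7=-2187-3276\zeta^2-16380\zeta^3,\qquad \tau_8=6561+6912\zeta+69120\zeta^2+172800\zeta^3+3492\zeta^4 .
\end{gather*}
The normal sequence gives
\[
p_k=27-2^{1-k}\sum_j\binom k{2j}3^{k-2j}\tau_j .
\]
By the multiplication table in \cite[\S5]{IM}, the values of $1,\zeta,\zeta^2$ on $Q^8$ are $2,2,130$. The values of $\zeta^3$ on $Z_{12}',Z_{12}''$ are $1641,-1467$. The values of $1,\zeta,\dots,\zeta^4$ on $Z_{16}$ are $78,-18,14,174,25038$. The other values, and the resulting degrees of $p_k$, are:
\[
\begin{array}{l|rrrrrrrrr}
k&4&5&6&7&8&9&10&11&12\\ \hline
\deg Z_k'&1&2&2&2&7&9&21&33&33\\
\zeta\cdot Z_k'&9&2&2&2&-1&1&-3&-7&-7\\
\zeta^2\cdot Z_k'&&&&&-73&57&37&17&17\\
p_k\cdot Z_k'&-18&-36&-108&-270&42&0&1386&0&7722\\ \hline
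\deg Z_k''&1&1&3&5&5&12&12&12&45\\
\zeta\cdot Z_k''&-7&-7&-5&-3&-3&-4&-4&-4&-11\\
\zeta^2\cdot Z_k''&&&&&53&-20&-20&-20&-3\\
p_k\cdot Z_k''&6&72&198&270&366&0&-2088&-8370&-17550
\end{array}
\]
In addition, $p_8\cdot Q^8=-492$, and
\[
p_1=12H,\quad p_2=6H^2,\quad p_3=p_{13}=p_{15}=0,\quad p_{14}=258H^{14},\quad p_{16}=-3366H^{16}.\qedhere
\]
\end{proof}

\subsubsection{The Freudenthal variety}

\begin{prop}\label{freudenthal}
For $k\ge3$, the class $\ch_k(E_7/P^7)$ is positive exactly when $k=24$.
\end{prop}

\begin{proof}
The lines through a point of $X=E_7/P^7$ are parametrized by $E_6/P^1$. Apart from a point and $X$ itself, the Schubert varieties of $X$ form two copies of the Hasse diagram of $E_6/P^1$. The first copy consists of the cones $C(Z)$. The second consists of varieties $D(Z)$ of dimension $\dim Z+10$, all lying above $D(Z_0)=Q^{10}$. The edges between the two copies join $D(Z)$ to $C(\widetilde Z)$ for the following pairs:
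\[
\begin{array}{c|cccccccccc}
Z&Z_0&Z_1&Z_2&Z_3&Z_4''&Z_4'&Z_5'&Z_6'&Z_7'&Q^8\\ \hline
\widetilde Z&Q^8&Z_9'&Z_{10}'&Z_{11}'&Z_{12}'&Z_{12}''&Z_{13}&Z_{14}&Z_{15}&Z_{16}
\end{array}
\]

We invert the formula of \cite[Proposition 1.3]{AC12} for the Chern character of the variety of lines. For $\dim Z=k-1$, and with $p_0$ denoting the dimension, it gives
\[
p_k(X)\cdot C(Z)=(1-(-1)^k)\deg Z+\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom kj\,p_j(E_6/P^1)\cdot Z .
\]
From now on $p_k$ means $p_k(X)$. Substituting the values from Proposition \ref{cayley}, we get $p_1=18H$, $p_2=8H^2$, $p_4=-4H^4$, $p_6\cdot C(Z_5')=-104$ and $p_8\cdot C(Z_7')=-488$. We also get
\[
\begin{array}{l|rrrrr}
k&5&7&9&11&13\\ \hline
p_k\cdot C(Z_{k-1}')&-72&-300&504&8100&35772\\
p_k\cdot C(Z_{k-1}'')&48&600&-504&-8100&-35772
\end{array}
\]
together with $p_9\cdot C(Q^8)=-504$ and $p_{17}\cdot C(Z_{16})=-1339896$.

For odd $k$ the class $p_k$ is linear by \eqref{linquad}. So it vanishes unless $k\in\{1,5,7,9,11,13,17\}$, and all odd $k$ are excluded. Moreover, $\partial_up_k=0$ for odd $k$ when $X_u=Q^{10}$. Indeed, the value of $p_k$ at a torus-fixed point $\mu\in W\lambda$ is a linear function of $\mu$. Opposite fixed points of $Q^{10}$ have the same Euler class, and the sum of their weights is constant. So the localization sum is a multiple of $\partial_u1=0$.

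Thus for odd $k$ the class $p_k$ vanishes on every $D(Z)$ of dimension $k$, and it is completely determined.

The trivial bundle of rank $56$ has a filtration with quotients $\mathcal O(-1)$, $T_X(-1)$, $\Omega_X(1)$ and $\mathcal O(1)$. Hence for even $k>0$,
\begin{equation}\label{rec}
H^k+\sum_{j=0}^k(-1)^j\binom kj\,p_jH^{k-j}=0 .
\end{equation}
In the next table, the odd rows come from Chevalley's formula and the even rows from \eqref{rec}.
\[
\begin{array}{c|rrr}
f&f\cdot D(Z_4')&\frac16f\cdot D(Z_{10}'')&\frac16f\cdot X\\ \hline
1&110&323&2185\\
p_5&-360&-1016&-6840\\
p_7&300&1600&11400\\
p_9&-504&-1008&-6552\\
p_{11}&0&-2700&-27000\\
p_{13}&-35772&11924&71544\\
p_{17}&&0&-446632\\ \hline
p_6&40&364&2660\\
p_8&40&1268&9500\\
p_{10}&-440&-3476&-26380\\
p_{12}&-5720&3508&10220\\
p_{14}&-95216&13140&95012\\
p_{16}&&-15852&-227140\\
p_{18}&&52972&-405004\\
p_{20}&&-388892&378860\\
p_{22}&&&-963148\\
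p_{24}&&&4605980\\
p_{26}&&&-44180700
\end{array}
\]
Every even $k\ge10$ other than $24$ has a negative entry. Since $H^{48}(X)$ is one-dimensional, $p_{24}=2108H^{24}$ is positive.
\end{proof}

\subsubsection{Adjoint varieties}

\begin{prop}
Every $k$ is excluded for $E_6/P^2$, $E_7/P^1$ and $E_8/P^8$.
\end{prop}

\begin{proof}
Here $\lambda=\theta=H$ and $n=2h-3$. By \eqref{linquad}, $p_k+H^k$ is linear for odd $k$, and $p_k+3H^k$ is quadratic for even $k$. So it suffices to find, for each $3\le k\le n$, a nonzero effective $k$-cycle on which all linear and quadratic classes of degree $k$ vanish.

\emph{The case $k\ge h-1$.} We use the following facts on the affine Grassmannian of $G$, due to Bott, Ginzburg, and Mirkovi\'c and Vilonen \cite{Bott,Gin,MV}; see also \cite{YZ}.
\begin{itemize}
\item[-] The Schubert variety $\widehat X$ attached to $\theta$ is the projective cone over $X$. Its intersection cohomology is the adjoint representation $\gfr$, graded by height, with $1\in\gfr_{-\theta}$.
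\item[-] The classes $\xi_i$ of \S\ref{deriv} are the restrictions to $X\subset\widehat X$ of the primitive classes of the affine Grassmannian. The primitive class extending $\xi_i$ acts on $\gfr$ as the bracket with an element of height $\deg\xi_i$.
\item[-] For each root $\gamma$ there is a subvariety $\widehat Z_\gamma\subset\widehat X$ of dimension $h-1+\hgt\gamma$, the Mirkovi\'c--Vilonen cycle. The integral of a class $c$ over $\widehat Z_\gamma$ is proportional to the $\gfr_\gamma$-component of $c\cdot1$.
\end{itemize}
The class $H\cap[\widehat Z_\gamma]$ is represented by a nonzero effective cycle $Z_\gamma$ on $X$, of dimension $h-2+\hgt\gamma$. Let $\theta'=\theta-\alpha$ be the unique root of height $h-2$, so that $H\cdot1\in\gfr_{-\theta'}$.

Suppose that $\gamma>0$ and $(\gamma,\theta')\ge1$. Then $\gamma+\theta'$ is not a root, so a class $\xi_i$ of degree $\dim Z_\gamma$ vanishes on $Z_\gamma$. If a product $\xi_i\xi_j$ of that degree did not vanish, we would have $\gamma+\theta'=\beta_1+\beta_2$ for two roots whose heights are exponents. Then $(\beta_1,\gamma+\theta')=\frac12|\gamma+\theta'|^2\ge3$, which forces $\{\beta_1,\beta_2\}=\{\gamma,\theta'\}$. This is impossible, because $h-2$ is not an exponent.

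It remains to find such a root $\gamma$ of each height from $1$ to $h-1$. Let $\alpha'$ be the simple root adjacent to $\alpha$. Then $(\gamma,\theta')$ is the coefficient of $\alpha'$ in $\gamma$ minus that of $\alpha$. The roots whose coefficients on $(\alpha,\alpha')$ are $(0,1)$ and $(1,2)$ have heights filling $[1,5]$ and $[5,9]$ in $E_6$, $[1,9]$ and $[7,15]$ in $E_7$, and $[1,17]$ and $[11,27]$ in $E_8$. For the last two heights take $\theta'$ and $\theta$.

\emph{The case $k\le h-2$.} In $E_6$, subsystems $3A_2$ and $A_1+A_5$ not containing $\theta$ give subvarieties $(\PP^2)^3$ and $\PP^1\times\Gr(3,6)$. A $W$-invariant is a sum of products of invariants of the factors. So on these subvarieties, each term of a linear or quadratic class either comes from one factor, or is a product of linear classes from two factors.

Such terms vanish on products of three positive-dimensional subvarieties of $\PP^2$, which settles $3\le k\le6$. The exponents of $A_5$ are at most $5$, so they also vanish on $\PP^1\times Z$ when $\dim Z\ge6$. This settles $7\le k\le10$.

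Finally, subsystems containing $\theta$ give inclusions $E_6/P^2\subset E_7/P^1\subset E_8/P^8$. Linear and quadratic classes restrict to classes of the same kind. This settles $k\le21$ for $E_7$, and then $k\le33$ for $E_8$.
\end{proof}

\subsubsection{Large spaces}
Odd values of $k$ close to $\nu(\Phi)$ require one more criterion. For $\mu=w\lambda$ with $w\in W^P$, put
\[
\ell(\mu)=\ell(w)=\#\{\gamma>0:(\mu,\gamma)<0\},\qquad m(\mu)=\max\{\hgt\gamma:(\mu,\gamma)\le-2\}.
\]

\begin{lem}\label{heights}
Let $X=G/P^j$ be of type $E$, and let $\mu\in W\lambda$ have $m(\mu)\ge2$. Put $k_0=h-2+m(\mu)$ if $X$ is $E_6/P^5$ or $E_7/P^2$, and $k_0=h-1+m(\mu)$ otherwise. If $k_0\le\ell(\mu)$, then every odd $k\ge k_0$ is excluded.
\end{lem}

\begin{proof}
A simple reflection raises $m(\mu)$ by at most $1$. Passing to an element above $w$, we may therefore assume $k_0\le k\le\ell(\mu)$. Write $m=m(\mu)$. Since $k\ge h$ is not an exponent, \eqref{linquad} gives the equality of classes
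\begin{equation}\label{level}
p_k(X)=-\sum_{(\lambda,\beta)\ge2}\big((\lambda,\beta)-1\big)\beta^k .
\end{equation}
The root spaces with $(\lambda,\beta)\ge2$ define a homogeneous subbundle $U\subset X\times\gfr$. Let $\gfr_{\ge-m}$ be the part of $\gfr$ of height at least $-m$. The condition $U_x\subset\gfr_{\ge-m}$ is closed and $B$-stable, and holds at the fixed point $w$. So it holds on all of $X_w$.

Consequently, for $v\le w$ and $\beta$ as in \eqref{level}, the height of $v\beta$ is one of the $h-1+m$ nonzero integers in $[-m,h-1]$. If $k\ge h-1+m$, choose a monic polynomial $g$ of degree $k$ vanishing at all of them. Let $w'\le w$ be an element of $W^P$ of length $k$. Replacing $\beta^k$ by $g(\beta)$ in \eqref{level} does not change the constant obtained by applying $\partial_{w'}$. Evaluate $\partial_{w'}=\sum c_vv$ at the point where each root equals its height. Every term vanishes, so $p_k(X)\cdot X_{w'}=0$.

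For $E_6/P^5$ and $E_7/P^2$, the bundle $U$ has odd rank $r=5$ or $7$. The projectivizations of its fibers lie in the adjoint variety. In terms of Schubert classes pulled back from $\Gr(r,\gfr)$, formula \eqref{level} says
\[
p_k(X)=-k!\,\ch_k(U^*)=-\sum_{i=0}^{r-1}(-1)^i\sigma_{(k-i,1^i)} .
\]
The part of the adjoint variety lying in $\PP(\gfr_{\ge-m})$ has dimension $h-2+m\le k$. So it misses a general linear space of codimension greater than $k$. Hence $\sigma_{(k-i,1^i)}$ vanishes on $X_w$ for $i<r-1$. The remaining term is nonpositive, because $r$ is odd.
\end{proof}

\begin{prop}\label{largeE}
Every $k$ is excluded for a large space of type $E$.
\end{prop}

\begin{proof}
We treat $E_6$, $E_7$ and $E_8$ in this order. In the three cases $n$ is at least $24$, $42$ and $78$.

\emph{Step 1: choice of subsystems.} Since $W$ is transitive on $\Phi$, the average of $\dim Y_\Psi$ over the conjugates of $\Psi$ is $n|\Psi|/|\Phi|$.

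In $E_8$ this gives subsystems $D_7$ and $E_7$ with $\dim Y\ge28$ and $\dim Y\ge41$. The latter $Y$ is large, so its dimension is at least $42$. For a large space of type $E_6$ or $E_7$, the average is at least $\frac23|\Psi^+|$. Equality holds only for $E_6/P^{1,6}$, $E_7/P^2$ and $E_7/P^6$. In the first of these the standard $D_4$ falls below the average, and in the other two the standard $A_6$ and $E_6$ do. So some conjugate exceeds the average.

Passing from $E_8$ to $E_7$ to $E_6$ through large orbits, we obtain subsystems as in the following table. The first four are available in $E_6$, the first seven in $E_7$, and all nine in $E_8$. The last row follows from Lemma \ref{orbit} and the cases of Theorem \ref{main} already proved.
\[
\begin{array}{l|cccc|ccc|cc}
\Psi&A_4&D_4&A_5&D_5&A_6&D_6&E_6&D_7&E_7\\ \hline
\nu'(\Psi)\le&6&6&9&10&12&15&16&21&27\\
\dim Y\ge&7&9&10&14&15&20&25&28&42\\
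\text{excluded }k&7&8,9&10&11\text{--}14&15&16&17\text{--}25&26,27&28\text{--}42
\end{array}
\]

\emph{Step 2: $3\le k\le6$.} There is a subsystem $3A_2$ with $Y=\Fl(1,2;3)\times Y'$ and $\dim Y'\ge3$. Indeed, except for $E_6/P^{1,6}$, averaging in the $E_6$-orbit gives $\dim Y\ge7$. For $E_6/P^{1,6}$, the weight $\lambda$ is conjugate to a sum of roots from two of the three factors.

Since $\nu'(A_2)=2$, the first factor excludes $k=3$. A root whose cube is nonzero on that factor belongs to its root system, and so is trivial on $Y'$. Thus $p_k(X)$ vanishes on $\Fl(1,2;3)\times Z$ whenever $Z\subset Y'$ has dimension $k-3>0$.

\emph{Step 3: the remaining values.} These are $k\ge15$ for $E_6$, $k\ge26$ for $E_7$, and $k\ge43$ for $E_8$. Consider the two standard subsystems $D_5$ in $E_6$, the standard $E_6$ and $D_6$ in $E_7$, and the standard $E_7$ and $D_7$ in $E_8$. One of them gives a large $Y$, so that Lemma \ref{levi}(1) concludes, unless $X$ is one of
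\[
E_6/P^{1,6},\quad E_7/P^{1,7},\quad E_8/P^{1,8},\quad E_6/P^3\cong E_6/P^5,\quad E_7/P^2,\quad E_7/P^6,\quad E_8/P^1,\quad E_8/P^7 .
\]

For the first two, let $\pi\colon X\to X'$ be the projection to $E_6/P^1$ or $E_7/P^7$. Let $X_u=Q^8$ or $Q^{10}$ be the fiber of the other projection. The roots in $\Phi_X\setminus\Phi_{X'}$ restrict to half-spin weights. By Remark \ref{spin}, $p_k(X)$ and $\pi^*p_k(X')$ agree on the $k$-dimensional Schubert varieties above $X_u$. In the present range $p_k(X')$ is a nonpositive multiple of $H^k$, by the proofs of Propositions \ref{cayley} and \ref{freudenthal}.

The space $E_8/P^{1,8}$ has fibers $Q^{12}$ and $E_7/P^1$. By Lemma \ref{levi}(3) they exclude the odd and the even values, respectively.

For the last five spaces, the standard subsystem $\Psi$ in the next table gives an adjoint variety. So Lemma \ref{levi}(3) excludes the even values; for $E_8/P^7$, its proof applies thanks to Remark \ref{spin}. Lemma \ref{heights}, with the weight $\mu$ shown, excludes the odd values $k\ge k_0$.
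\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|ccc}
X&\Psi&\mu&\ell(\mu)&m(\mu)&k_0\\ \hline
E_6/P^5&D_5&\frac12(e_1+\dots+e_5)+\frac56(e_6+e_7-e_8)&15&5&15\\
E_7/P^2&E_6&\frac12(e_8-e_7)-e_4-e_5-e_6&25&9&25\\
E_7/P^6&D_6&-2e_6&26&9&26\\
E_8/P^1&E_7&e_7-e_4-e_5-e_6&45&16&45\\
E_8/P^7&D_7&e_1-e_2+e_3-e_5-e_6-e_7&50&20&49
\end{array}
\]

There remain $k=43$ for $E_8/P^1$, and $k=43,45,47$ for $E_8/P^7$. The vectors of squared length $4$ in the $E_8$ lattice form one $W$-orbit, and so do those of squared length $6$. Hence a subsystem $E_7+A_1$ gives $Y=E_7/P^2\times\PP^1$ in the first space, of dimension $43$. A subsystem $E_7$ gives $Y=E_7/P^3$ in the second, of dimension $47$. In both cases $\nu'\le28$, and Lemma \ref{orbit} applies.
\end{proof}

\subsection{Type F}

\begin{prop}\label{smallF}
For $k\ge3$, the class $\ch_k(F_4/P^4)$ is positive exactly when $k=14$, and $\ch_k(F_4/P^1)$ is positive exactly when $k\in\{6,10,12,14\}$.
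\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{cayley}, and write $p_k=p_k(E_6/P^1)$. The variety $F_4/P^4$ is a hyperplane section of $E_6/P^1$ \cite{LM}. It contains all the torus-fixed points except the three in the $8$-dimensional cells. Its Schubert varieties are those of $E_6/P^1$ of dimension at most $7$, and the hyperplane sections of those of dimension at least $9$. Since $p_k(F_4/P^4)=p_k-H^k$, the first statement can be read off from the proof of Proposition \ref{cayley}.

On $F_4/P^4$ we have $H=e_1$. The short tangent roots are $e_1$ and $\frac12(e_1\pm e_2\pm e_3\pm e_4)$. Together with $0$, they are the Chern roots of $\mathcal N(-1)$. So their $k$-th power sum is $q_k=2^{1-k}\sum_j\binom k{2j}\tau_j$.

Passing to the dual root system doubles the short roots, exchanges $P^4$ with $P^1$, and rescales the Schubert classes by positive factors. Under this identification,
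\[
p_k(F_4/P^1)=p_k-H^k+(2^k-1)q_k .
\]
On $F_4/P^4$ the formula for $q_k$ gives $q_k=H^k$ for $k=2,6,10,12,14$, and $q_k=-H^k$ for $k=3,9,13,15$. It also gives
\[
q_4\cdot Z_4''=-11,\quad q_5\cdot Z_5''=-25,\quad q_7\cdot Z_7'=-32,\quad q_8\cdot Z_9'=-75,\quad q_{11}\cdot Z_{12}'=-33 .
\]
These values exclude every $k$ other than $6,10,12,14$. For those four the class is $p_k+(2^k-2)H^k$. For $k=6$ its degrees on $Z_6',Z_6''$ are $16$ and $384$. For $k=10$ its degrees on $Z_{11}',Z_{11}''$ are $33024$ and $10176$. For $k=12$ and $k=14$ it equals $3968H^{12}$ and $16640H^{14}$.
\end{proof}

\begin{rem}\label{correction}
The same formula gives $p_2(F_4/P^1)=8H^2$. So $F_4/P^1$ satisfies $\mathfrak F_2$, although it is absent from \cite[Theorem 1.3]{ABC}. The argument there takes the variety $\SG(3,6)$ of lines through a point to be non-minimally embedded. In fact it spans the contact hyperplane $\PP^{13}$, in its Pl\"ucker embedding.
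\end{rem}

\begin{prop}
Every $k$ is excluded for the other spaces of type $F_4$.
\end{prop}

\begin{proof}
Here $n\ge20$, and we need only consider $k\le15$. For a subsystem $2A_2$, with one long and one short factor, the average of $\dim Y$ is $n/4\ge5$. As in Step 2 of Proposition \ref{largeE}, this excludes $k=3,4,5$.

The arguments below apply equally to the dual root system. So we may assume that $2\in J$ or $J=\{1,4\}$. The long roots in the span of $e_1,e_2,e_4$ form a subsystem $A_3$ with $\nu'=4$ and $\dim Y=6$, which excludes $k=6$. All the long roots form a subsystem $D_4$ with $\nu'=6$ and $\dim Y\ge10$, which excludes $7\le k\le10$.

The three subsystems $B_4$ have $\nu'=10$. One of them has $\dim Y\ge14$, and even $\dim Y\ge15$ unless $J=\{2\}$ or $J=\{1,4\}$. So only $k=15$ remains, for these two sets $J$. Since $15$ is not an exponent, we have for every vector $\eta$
\begin{equation}\label{F15}
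\sum_{\beta>0\text{ long}}(\eta,\beta)\beta^{15}=\sum_{\beta>0\text{ short}}(\eta,\beta)\beta^{15}=0 .
\end{equation}

Let $J=\{2\}$, so that $\lambda=(2,1,1,0)$. By \eqref{F15}, formula \eqref{level} holds for the long and the short roots separately. The weight $w\lambda=(-1,0,-2,-1)$ has $\ell(w)=15$. It pairs to $-1$ with both dominant roots, $e_1+e_2$ and $e_1$. So neither $-e_1-e_2$ nor $-e_1$ is of the form $v\beta$ with $v\le w$ and $(\lambda,\beta)\ge2$. The heights of the other short roots take $15$ values, and so do the heights of the coroots of the other long roots. As in Lemma \ref{heights}, both parts of $p_{15}$ vanish on $X_w$.

Let $J=\{1,4\}$, and put $x=e_1$ and $y=e_2$. Apply \eqref{F15} with $\eta=e_1+e_2$ to the long roots, and with $\eta=2e_1$ to the short roots. This gives
\[
p_{15}(X)=(x-y)^{15}-(x+y)^{15}-x^{15}+y^{15}.
\]
By Weyl's dimension formula, $\int_X(ax+by)^{20}$ is a positive multiple of $a^5b^5(a^2-b^2)^5$. Differentiate five times in $a$, and evaluate at $(1,-1)$, $(1,1)$, $(1,0)$ and $(0,1)$. We find that $\int_Xx^5p_{15}(X)$ is a positive multiple of $-32-32-0-1$. Since $x=\omega_4$ is globally generated, $k=15$ is excluded.
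\end{proof}

\subsection{Type G}

\begin{prop}
In type $G_2$ and for $k\ge3$, the class $\ch_k(X)$ is positive exactly when $k=5$ and $X$ is $G_2/P^2$ or $G_2/P^{1,2}$.
\end{prop}

\begin{proof}
The quadric $G_2/P^1=Q^5$ has been treated. The tangent roots of $G_2/P^2$ are $H$, $\frac12(H\pm\alpha_1)$ and $\frac12(H\pm3\alpha_1)$. The quadratic invariant gives $\alpha_1^2=-\frac13H^2$. So $p_3=-H^3$, $p_4=-\frac19H^4$ and $p_5=\frac{17}9H^5$.

On $G_2/P^{1,2}$, the polynomial $p_k$ is $W$-invariant for even $k$. For odd $k$ we have $\partial_{s_i}p_k=2\alpha_i^{k-1}$. In cohomology, $\alpha_i^2$ is a negative multiple of $\omega_j^2$, where $\{i,j\}=\{1,2\}$. Hence $p_3$ is negative, and $p_5$ is positive, on both Schubert varieties of the relevant dimension.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
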